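\documentclass[amssymb,amsmath,aps,prd]{revtex4}

\begin{document}

\title{{\large {\bf Color-Flavor Locking and Vector Symmetry at Finite Density}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality for the quark determinant of dense matter that needs no positivity and
holds at every chemical potential and temperature. For any color-antitriplet gap, however it
depends on space, time, spin and flavor, the modulus of the determinant is at most its
color-flavor locked (CFL) value. We apply it to the high density effective theory with a
four-Fermi interaction and find that the uniform CFL state is the absolute minimum of the
effective action among all diquark fields, unique up to symmetry. We then extend the bound to
ladder gluon exchange and to unequal quark masses. Finally we include the quantum fluctuations
of the diquark field up to a momentum $\Lambda$ exactly. The ground-state energy density lies
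within $3\Lambda^4/\pi^2$ of the CFL value, and the flavor-adjoint quark and diquark bilinears
are at most of relative order $\Lambda^2/(\mu\Delta_0)$, where $\mu$ is the chemical potential and
$\Delta_0$ the gap.
\end{abstract}

\maketitle

\section{Introduction}

Few properties of strongly interacting matter are known exactly, and several of them come from
inequalities. The best known is the theorem of Vafa and Witten that the QCD vacuum does not break
vector symmetries~\cite{VW}. Cold quark matter with three light flavors is expected to respect
vector symmetry as well, by forming the color-flavor locked (CFL) phase~\cite{ARW}.

Can this expectation also be turned into an inequality? The obstacle is the sign problem.
An estimate made in each background field survives the path integral if the measure is
positive, but at a quark chemical potential $\mu$ the measure is complex.
Hong and Hsu observed that the leading term of the high density effective theory
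(HDET)~\cite{HDET} has a positive determinant. They argued from this that vector symmetry is unbroken
and that CFL is the ground state~\cite{HH,Hong}. The $1/\mu$ corrections spoil the positivity,
so the argument requires $\mu\to\infty$ before any other limit and gives no bound at finite density.

Later inequalities at finite density compare QCD with its phase-quenched
version~\cite{Cohen,MG,FR}. They constrain the pressure but do not select a pairing pattern.
The evidence for CFL at finite density comes from comparing uniform condensates of a
given form~\cite{Schafer,Evans,Aspects} and from Ginzburg-Landau theory~\cite{GL}.
Nonuniform condensates are usually tested one ansatz at a time~\cite{ABR,MGB}.
For a gap with a single component much more is known. Uniqueness theorems exist for the
translation-invariant BCS and Eliashberg functionals~\cite{HS,Rens}. Closest to the present work,
Lehmann showed by Hadamard's inequality that the uniform BCS gap minimizes the real part of the
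effective action among all fields depending on space and time~\cite{Lehmann}.
That method does not reach CFL, because it is sharp only when all quasiparticles have the
same gap, while CFL has gaps $\Delta$ and $2\Delta$.

Here we find the sharp inequality for three colors. Let $p$ label the frequency, momentum, spin
and flavor of a quark. Let $z_p$ be the squared modulus of its free inverse propagator, and
$4x_p$ the squared norm of the three rows of the gap matrix that carry this label.
We show that for every color-antitriplet gap the Nambu-Gorkov operator $M$ satisfies
\begin{equation}
|\det M|\;\le\;\prod_p\,(z_p+x_p)^{8/3}\,(z_p+4x_p)^{1/3},
\label{headline}
\end{equation}
with equality for CFL. There is no expansion in $1/\mu$, in the coupling or in gradients, and
$\det M$ may be complex.

Sections~III and IV prove (\ref{headline}). Sections~V and VI use it to bound the
effective action, and Section~VII to bound the breaking of vector symmetry beyond the
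mean-field approximation. Gluons enter through the pairing interaction they induce.
We do not claim a theorem for QCD with fully dynamical gluons.

\section{High density effective theory with diquark fields}

We put three massless flavors in a periodic box of volume $V$ at temperature $T$, and keep
the quark modes whose energy $\xi=\pm|\vec p|-\mu$ satisfies $|\xi|\le W$.
For $W<\mu$ these are the Fermi-surface modes of HDET, with their exact dispersion relation.
For $W>\mu$ antiquarks are included too.

Hard gluons induce a four-Fermi attraction in the color-antitriplet channel. We write it with
a $3\times3$ diquark field $\phi_\chi$ for each chirality $\chi=L,R$:
\begin{equation}
{\cal L}_E=\psi^\dagger K\psi+\frac12\left(\psi^\dagger\Phi\,\psi^{*}+\psi^T\Phi^\dagger\psi\right)
+\frac1G\sum_\chi{\rm tr}\,\phi_\chi^\dagger\phi_\chi ,
\qquad K=\partial_\tau+\vec\alpha\cdot\vec p-\mu .
\label{action}
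\end{equation}
With color indices $a,b,A$ and flavor indices $i,j,k$, the gap matrix is
\begin{equation}
\Phi_{ab}=\epsilon_{abA}X_A,\qquad
(X_A)_{ij}=\epsilon_{ijk}\,\phi_{\chi,Ak}(\tau,\vec x)\,{\cal C},
\label{gapmatrix}
\end{equation}
where ${\cal C}=i\sigma_2$ acts on Weyl spinors. By Fermi statistics each $X_A$ is symmetric in the
labels other than color. The integral over quarks gives a weight $Z[\phi]$ with
\begin{equation}
|Z[\phi]|^2=|\det M|,\qquad
M=\begin{pmatrix}K&\Phi\\-\Phi^\dagger&K^T\end{pmatrix}.
\end{equation}
The real part of the effective action per unit four-volume is
\begin{equation}
\Omega[\phi]=\frac1G\sum_\chi{\rm tr}\,\rho_\chi-\frac{T}{2V}\ln|\det M|,\qquad
\rho_\chi=\frac TV\int{\rm d}^4x\;\phi_\chi^\dagger\phi_\chi .
\end{equation}
We cut off the Matsubara frequencies $\omega$ symmetrically, so that all matrices are finite.
The cutoff is removed at the end in the ratio $Z[\phi]/Z[0]$, which converges for square-integrable $\phi$
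because $K^{-1}\Phi$ is a Hilbert-Schmidt operator. Additive constants are fixed so that $\Omega[0]$ is the
grand potential density of free quarks. For static $\phi$, $\Omega[\phi]$ is then the grand potential density in that
background. For time-dependent $\phi$ the weight $Z[\phi]$ is in general complex.

The uniform CFL field is $\phi_{\chi,Ak}=\Delta\,\delta_{Ak}$. It gives eight quasiquarks the gap $\Delta$ and one the gap
$2\Delta$. Since ${\cal C}K^T{\cal C}^{-1}=K^\dagger$, its value of $\Omega$ is
\begin{equation}
U(\Delta)=\frac{6\Delta^2}{G}-\frac{3T}{V}\sum_{\omega,\xi}f(\omega^2+\xi^2,\Delta^2),\qquad
f(z,x)=\frac83\ln(z+x)+\frac13\ln(z+4x),
\label{U}
\end{equation}
where the sum runs over the modes of one color, flavor and chirality. It is convenient to define
\begin{equation}
\lambda(z,x)=\frac14\,\partial_xf=\frac{2/3}{z+x}+\frac{1/3}{z+4x}.
\end{equation}
The function $U$ is strictly convex in $\Delta^2$ and has a unique minimum $\Delta_0\ge0$, at which
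\begin{equation}
\frac TV\sum_{\omega,\xi}\lambda(\omega^2+\xi^2,\Delta_0^2)\le\frac1{2G}.
\label{gapeq}
\end{equation}
When $\Delta_0>0$ this is an equality, the CFL gap equation.

\section{Domination of the quark determinant}

The inequality depends only on the color structure of the gap, so we state it for general matrices.
Let $K_1$ and $K_2$ act on spaces ${\cal H}_1$ and ${\cal H}_2$ of any finite dimensions, and as the identity on color.
Let $X_1,X_2,X_3$ be any linear maps from ${\cal H}_2$ to ${\cal H}_1$, and put
\begin{equation}
\Phi_{ab}=\epsilon_{abA}X_A,\qquad
M=\begin{pmatrix}K_1&\Phi\\-\Phi^\dagger&K_2\end{pmatrix},\qquad
c(z)=\max_{x\ge0}\,[f(z,x)-4x].
\end{equation}
We write ${\rm Tr}$ for a trace that includes color, ${\rm tr}$ for one that does not, and ${\rm tr}_c$ for the
trace over color alone. Our main result is that, for all $K_1$, $K_2$ and $X_A$,
\begin{equation}
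I\equiv\ln|\det M|-{\rm Tr}\,\Phi^\dagger\Phi-\frac12\,{\rm tr}\,c(K_1^\dagger K_1)
-\frac12\,{\rm tr}\,c(K_2^\dagger K_2)\;\le\;0 .
\label{main}
\end{equation}

Let us first see how (\ref{headline}) follows. Take $K_1=K$, $K_2=K^T$ and $X_A$ symmetric.
Choose a basis labeled by $p$ and any numbers $z_p>0$, $x_p\ge0$. Define
\begin{equation}
\lambda_p=\lambda(z_p,x_p),\qquad w_{pq}=\frac12\sum_A|(X_A)_{pq}|^2,\qquad s_p=\sum_qw_{pq}.
\end{equation}
We apply (\ref{main}) to $\tilde K=\lambda^{1/4}K\lambda^{1/4}$ and $\lambda^{1/4}X_A\lambda^{1/4}$, where
$\lambda={\rm diag}(\lambda_p)$. The rescaling multiplies $\det M$ by $\prod_p\lambda_p^3$, so
\begin{equation}
\ln|\det M|\le{\rm tr}\,c(\tilde K^\dagger\tilde K)-3\sum_p\ln\lambda_p+4\sum_{p,q}\sqrt{\lambda_p\lambda_q}\;w_{pq}.
\label{weighted}
\end{equation}
The function $f$ is concave in $x$, and $\partial_xf(\lambda_pz_p,\lambda_px_p)=4$. Hence
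\begin{equation}
c(\lambda_pz_p)=f(z_p,x_p)+3\ln\lambda_p-4\lambda_px_p .
\label{legendre}
\end{equation}
If $K$ is diagonal and $z_p=|K_{pp}|^2$, we obtain, using $w_{pq}=w_{qp}$,
\begin{equation}
\ln|\det M|\le\sum_p\left[f(z_p,x_p)-4\lambda_p(x_p-s_p)\right]
-2\sum_{p,q}\left(\sqrt{\lambda_p}-\sqrt{\lambda_q}\right)^2w_{pq}.
\label{diag}
\end{equation}
The choice $x_p=s_p$ gives (\ref{headline}), with an extra term that penalizes pairing between
modes of different $\lambda$. Hadamard's inequality would give $3\ln(z+4x/3)$ in place of $f(z,x)$, which is
strictly larger for every $x>0$.

The proof of (\ref{main}) uses three properties of the tensor $\epsilon_{abA}$. For a Hermitian operator $R$
on ${\cal H}_1$ let
\begin{equation}
S_1=\frac12\sum_AX_AX_A^\dagger,\qquad S_2=\frac12\sum_AX_A^\dagger X_A,\qquad
S_R=\frac12\sum_AX_A^\dagger RX_A .
\end{equation}
Contracting two $\epsilon$ tensors gives $(\Phi^\dagger R\,\Phi)_{ab}=2\delta_{ab}S_R-X_b^\dagger RX_a$, and therefore
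\begin{equation}
{\rm tr}_c\,\Phi^\dagger R\,\Phi=4S_R,\qquad
{\rm tr}_c\,(\Phi^\dagger R\,\Phi)^2=4S_R^2+2\sum_AX_A^\dagger RS_1RX_A .
\label{moments}
\end{equation}
For any color triplet $v=(v_1,v_2,v_3)$ of vectors in ${\cal H}_2$ we also have
\begin{equation}
\langle v|4S_2-\Phi^\dagger\Phi|v\rangle=\frac12\sum_{a,b}\|X_av_b+X_bv_a\|^2\ge0 .
\label{ceiling}
\end{equation}

As a simple case, suppose that $K_1=k$ and $K_2=k$ for a number $k\ge0$, and that $S_1=x$ and $S_2=x$ for a number $x>0$.
Since ${\rm tr}\,S_1={\rm tr}\,S_2$, both spaces have the same dimension $n$.
By (\ref{moments}) and (\ref{ceiling}) the $3n$ eigenvalues $h$ of $\Phi^\dagger\Phi$ obey
\begin{equation}
\sum h=4nx,\qquad\sum h^2=8nx^2,\qquad0\le h\le4x .
\end{equation}
These are the moments of a distribution with weight $8n/3$ at $h=x$ and weight $n/3$ at $h=4x$, which is the CFL spectrum.
Let $q(h)$ be the quadratic polynomial that is tangent to $\ln(k^2+h)$ at $h=x$ and equal to it at $h=4x$.
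The difference $\ln(k^2+h)-q(h)$ has the sign of $(h-x)^2(h-4x)$, because the third derivative of the
logarithm is positive. Thus
\begin{equation}
\ln\det M=\sum\ln(k^2+h)\le\sum q(h)=\frac{8n}3\,q(x)+\frac n3\,q(4x)=nf(k^2,x),
\label{simple}
\end{equation}
and $I\le0$. Bounds of this Gauss-Radau type on determinants and inverses are standard in numerical linear
algebra~\cite{BG}. What is special to three colors is that the two nodes are the two squared CFL gaps.

\section{More on the determinant}

We now prove (\ref{main}) in general. The idea is to maximize $I$ over the kinetic operators as well as the gap,
and to show that a maximum splits into blocks of the simple kind just treated.

We need some properties of $c$. It is concave, since $f$ is jointly concave. Let $x(z)$ be the point
where the maximum defining $c(z)$ is reached. For $z\ge1$ we have $x(z)=0$ and $c(z)=3\ln z$.
For $0\le z\le1$ the condition $\lambda(z,x)=1$ is solved in terms of $y=z+4x$:
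\begin{equation}
z=\frac{y(3-y)}{3y-1},\qquad x=\frac{y(y-1)}{3y-1},\qquad1\le y\le3 .
\end{equation}
Differentiating, we find
\begin{equation}
\frac{{\rm d}z}{{\rm d}y}=-\frac{3y^2-2y+3}{(3y-1)^2}<0,\qquad
x'(z)=-\frac{3y^2-2y+1}{3y^2-2y+3}<0 .
\end{equation}
So $y(z)$ is strictly decreasing on $[0,1]$, and
\begin{equation}
y-\left(2x-2zx'\right)=\frac{3y(y-1)^2}{3y^2-2y+3}\ge0 .
\label{key}
\end{equation}
The function $c$ is continuously differentiable for $z\ge0$, with
\begin{equation}
c'(z)=\frac{8/3}{z+x(z)}+\frac{1/3}{z+4x(z)},\qquad zc'(z)=3-4x(z),\qquad0<c'(z)\le c'(0)=\frac{11}3 .
\label{cprime}
\end{equation}

{\it A maximum exists.} Write $K_i={\cal U}_i|K_i|$ with ${\cal U}_i$ unitary. The matrices $\Phi'={\cal U}_1^\dagger\Phi$ and
$\Phi''=\Phi\,{\cal U}_2$ are again antitriplet gaps, with the same norm as $\Phi$. For invertible $K_i$,
\begin{equation}
|\det M|=\left(\det|K_1|\det|K_2|\right)^3\left|\det\left(1+A''^\dagger A'\right)\right|,
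\end{equation}
where $A'=|K_1|^{-1/2}\Phi'|K_2|^{-1/2}$ and likewise for $A''$. The Cauchy-Binet formula and the Schwarz inequality give
$|\det(1+A''^\dagger A')|^2\le\det(1+A'^\dagger A')\det(1+A''^\dagger A'')$. It follows that
\begin{equation}
I(K,\Phi)\le\frac12I(|K|,\Phi')+\frac12I(|K|,\Phi''),
\end{equation}
and this extends to singular $K_i$ by continuity. We may therefore take $K_i\ge0$.

In that case $\det M$ is, again by Cauchy-Binet, a polynomial in the eigenvalues $k$ of the $K_i$, with nonnegative coefficients
and of degree at most three in each. Since $c(k^2)/2=3\ln k$ for $k\ge1$, lowering an eigenvalue $k>1$ to $1$ does not
decrease $I$. On the set $0\le K_i\le1$ the function $e^I$ is continuous and tends to zero uniformly at large $\Phi$.
Hence $I$ reaches its supremum over all matrices at a point with $0\le K_i\le1$. From now on we work at this point.
There $I\ge0$, since $K_i=1$, $\Phi=0$ gives $I=0$. In particular $M$ is invertible.

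{\it The maximum is stationary.} Since $M^\dagger=\sigma M\sigma$ with $\sigma={\rm diag}(1,-1)$, the propagator has the form
\begin{equation}
M^{-1}=\begin{pmatrix}g_1&-F\\F^\dagger&g_2\end{pmatrix}
\end{equation}
with $g_i$ Hermitian. The Hermitian part of $M$ is nonnegative, and so is that of $M^{-1}$. Thus $g_i\ge0$.
The equation $MM^{-1}=1$ reads
\begin{equation}
K_1g_1+\Phi F^\dagger=1,\qquad K_2g_2+\Phi^\dagger F=1,\qquad K_1F=\Phi g_2,\qquad K_2F^\dagger=\Phi^\dagger g_1 .
\label{dyson}
\end{equation}
Our point is a maximum over all matrices, so we may vary it freely, even if some $k$ equals $0$ or $1$.
Hermitian variations of $K_i$ give
\begin{equation}
{\rm tr}_c\,g_i=K_i\,c'(K_i^2).
\label{statK}
\end{equation}
The variation $\delta X_A=X_A\zeta$, with $\zeta$ any operator on ${\cal H}_2$, gives
$\delta I=2\,{\rm Re}\,{\rm Tr}\,(F^\dagger\Phi-\Phi^\dagger\Phi)\zeta$. Hence
${\rm tr}_c\,F^\dagger\Phi={\rm tr}_c\,\Phi^\dagger F=4S_2$. We insert this and (\ref{statK}) in the color trace of the second
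equation of (\ref{dyson}), and use (\ref{cprime}). The problem is symmetric under $1\leftrightarrow2$,
$X_A\to X_A^\dagger$, so the result holds on both sides:
\begin{equation}
S_i=x(K_i^2).
\label{statX}
\end{equation}

{\it The lowest level decouples.} Let $k_0$ be the smallest eigenvalue of $K_1\oplus K_2$, and let $P_i$ project on
the eigenspace $K_i=k_0$. If $k_0=1$, then $\Phi=0$ by (\ref{statX}) and $I=0$. For $k_0<1$ we claim that
\begin{equation}
P_1X_A=X_AP_2 .
\label{decouple}
\end{equation}

Consider first $0<k_0<1$, and write $z_0=k_0^2$, $x_0=x(z_0)$, $u_0=z_0+x_0$, $y_0=z_0+4x_0$.
Eliminating $F$ from (\ref{dyson}) gives $g_2=k_0B^{-1}$, where
\begin{equation}
B=k_0K_2+\Phi^\dagger R\,\Phi,\qquad R=k_0K_1^{-1}\le1 .
\end{equation}
By (\ref{ceiling}), (\ref{statX}) and the monotonicity of $y(z)$,
\begin{equation}
0<B\le K_2^2+4S_2=y(K_2^2)\le y_0 .
\end{equation}
The identity $1/b=1/u_0-(b-u_0)/u_0^2+(b-u_0)^2/(u_0^2b)$ then gives
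\begin{equation}
B^{-1}\ge\frac1{u_0}-\frac{B-u_0}{u_0^2}+\frac{(B-u_0)^2}{u_0^2y_0}.
\label{radau}
\end{equation}

Let $v\in{\cal H}_2$ be a unit vector with $K_2v=k_0v$. In an eigenbasis $|p\rangle$ of $K_1$, with eigenvalues $k_p$, define
\begin{equation}
r_p=\frac{k_0}{k_p},\qquad w_p=\frac12\sum_A|\langle p|X_A|v\rangle|^2,\qquad
\tilde x=\langle v|S_R|v\rangle=\sum_pw_pr_p .
\end{equation}
Note that $\sum_pw_p=x_0$ by (\ref{statX}). On the three color copies of $v$ the operator $B-u_0$ acts as
$\Phi^\dagger R\,\Phi-x_0$. Using (\ref{moments}), (\ref{statX}) and $\|S_Rv\|\ge\tilde x$, we find
\begin{eqnarray}
\langle v|{\rm tr}_c(B-u_0)|v\rangle&=&4\tilde x-3x_0=x_0-4\sum_pw_p(1-r_p),\\
\langle v|{\rm tr}_c(B-u_0)^2|v\rangle&\ge&4(\tilde x-x_0)^2-x_0^2+4\sum_pw_pr_p^2\,x(k_p^2)
\;\ge\;3x_0^2+4\sum_pw_p\left[r_p^2\,x(k_p^2)-x_0\right].
\end{eqnarray}
We insert these in (\ref{radau}). The terms without $w_p$ add up to
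$3/u_0-x_0/u_0^2+3x_0^2/(u_0^2y_0)=c'(z_0)$, so
\begin{equation}
\langle v|{\rm tr}_c\,B^{-1}|v\rangle\ge c'(z_0)+\frac4{u_0^2y_0}\sum_pw_p\,\gamma(k_p),\qquad
\gamma(k)=(1-r)\,y_0+r^2x(k^2)-x_0,
\end{equation}
with $r=k_0/k$. By (\ref{statK}) the left side equals $c'(z_0)$. Therefore $\sum_pw_p\gamma(k_p)\le0$.

On the other hand $\gamma(k_0)=0$. For $k_0<k\le1$ and $z=k^2$, Eq.~(\ref{key}) gives
\begin{equation}
k\,\gamma'(k)=r\left[y_0-r\,(2x-2zx')\right]\ge r\left[y_0-y(z)\right]>0 .
\end{equation}
So $\gamma(k_p)>0$, and hence $w_p=0$, whenever $k_p>k_0$. This says that $X_AP_2=P_1X_AP_2$.
Exchanging $1$ and $2$ gives $P_1X_A=P_1X_AP_2$, and (\ref{decouple}) follows.

If $k_0=0$, then (\ref{statK}) and $g_i\ge0$ imply $g_iP_i=0$. The last two equations of (\ref{dyson}) give
$FP_2=P_1FP_2=P_1F\equiv F_0$. The first two give $\Phi F_0^\dagger=P_1$ and $\Phi^\dagger F_0=P_2$.
Thus $F_0$ is a bijection from the range of $P_2$ to the range of $P_1$, and $\Phi$ and $\Phi^\dagger$ map these ranges onto each
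other. This is again (\ref{decouple}).

We can now finish by induction on $\dim{\cal H}_1+\dim{\cal H}_2$. By (\ref{decouple}), $I$ is the sum of two
terms of the same form. In the block with $K_i=k_0$ we have $S_i=x(k_0^2)>0$, so its term is nonpositive by
(\ref{simple}). The other block has smaller dimension, and its term is nonpositive by the induction hypothesis.
The maximum of $I$ is therefore zero, which proves (\ref{main}).

\section{Color superconductivity at finite density}

We return to the theory (\ref{action}) and allow $\phi$ any dependence on space and time.
Before the projection on the retained modes, $S_1$ is multiplication by the flavor matrix
$\frac12({\rm tr}\,\phi_\chi^\dagger\phi_\chi-\phi_\chi^\dagger\phi_\chi)$. We define three gaps for each chirality by
\begin{equation}
\left\{\Delta_{\chi i}^2\right\}_{i=1,2,3}=\mbox{eigenvalues of }\ \tfrac12\left({\rm tr}\,\rho_\chi-\rho_\chi\right),
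\qquad\sum_i\Delta_{\chi i}^2={\rm tr}\,\rho_\chi .
\label{deltas}
\end{equation}
Take plane waves, in the flavor basis where $\rho_\chi$ is diagonal. Then $s_p\le\Delta_{\chi i}^2$, since the
projection only removes terms from $\sum_qw_{pq}$. With $x_p=\Delta_{\chi i}^2$, Eq.~(\ref{diag}) becomes
\begin{equation}
\Omega[\phi]\ge\frac16\sum_{\chi,i}U(\Delta_{\chi i})
+\frac TV\left[2\sum_p\lambda_p(x_p-s_p)+\sum_{p,q}\left(\sqrt{\lambda_p}-\sqrt{\lambda_q}\right)^2w_{pq}\right]
\ge U(\Delta_0).
\label{global}
\end{equation}
We conclude that the uniform CFL field is an absolute minimum of $\Omega$ for all $\mu$, $T$, $G$, $W$ and $V$.
No crystal, texture, vortex lattice or time-dependent field lies lower. The largest modulus of the
integrand of the path integral is reached at a field where the integrand is positive.

At finite $V$ and $T>0$ the minimum is unique up to symmetry. Equality requires that every $\Delta_{\chi i}=\Delta_0$
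and that every term in the bracket vanish. Then $\lambda_p$ is a strictly decreasing function of $\omega^2+\xi^2$, and
$\phi$ may couple a retained mode only to retained modes with the same $\omega^2+\xi^2$.
A Fourier component $(\nu,\vec Q)$ of $\phi$ couples $(\omega,\vec p)$ to $(\nu-\omega,\vec Q-\vec p)$.
If $\nu\ne0$, the condition fails at large $\omega$. If $\vec Q\ne0$, it fails for a retained $\vec p$ of maximal
length with $\vec p\cdot\vec Q\le0$. So $\phi_\chi$ is constant, and (\ref{deltas}) gives
$\phi_\chi^\dagger\phi_\chi=\Delta_0^2$. This is the CFL field up to a $U(3)_L\times U(3)_R$ rotation.

Nothing in (\ref{diag}) refers to the number of flavors. For $N_f$ flavors we replace $\epsilon_{ijk}\phi_{Ak}$ by
antisymmetric $N_f\times N_f$ matrices $\phi_A$, and ${\rm tr}\,\phi^\dagger\phi$ by $\frac12\sum_A{\rm tr}\,\phi_A^\dagger\phi_A$.
The same steps give $\Omega\ge(N_f/3)\,U(\Delta_0)$. When three divides $N_f$, the bound is reached by $N_f/3$ copies of CFL.
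This is the pattern that Sch\"afer found numerically among uniform gaps for six flavors~\cite{Schafer}.

At high density the pairing force has a long range, and the gap is a function of two points.
The bound applies to this case too, in the ladder approximation. Take $W<\mu$ and write $X_A=Y_A{\cal C}$.
Expand the Coulomb-gauge gluon field in real modes $m$. We assume only that its propagator is translation invariant, finite and
nonnegative at Euclidean momenta, which allows for screening and Landau damping. Let $O_m$ be the vertex of mode $m$,
without its color matrix, times the square root of its propagator. It is Hermitian for a magnetic gluon and
anti-Hermitian for an electric one, and in both cases ${\cal C}O_m^T{\cal C}^{-1}=-O_m^\dagger$.
This sign cancels that of the antitriplet color factor $-2/3$, whose magnitude we absorb in $O_m$.
The ladder kernel and the effective action are then
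\begin{equation}
{\cal V}(Y)=\sum_mO_mYO_m^\dagger,\qquad
\Gamma[Y]=\sum_A{\rm tr}\,Y_A^\dagger{\cal V}^{-1}(Y_A)-\frac12\ln|\det M| .
\end{equation}
Here $K$ may include a fixed diagonal, flavor-symmetric self-energy with $K_{-p}=K_p^*$.
The CFL ansatz $(Y_A)_{ij}=\epsilon_{ijA}\Delta_p$ leads to the Eliashberg equation
\begin{equation}
\Delta={\cal V}(\lambda\Delta),\qquad\lambda_p=\lambda(|K_p|^2,\Delta_p^2).
\label{eliashberg}
\end{equation}
Suppose it has a solution with $\Delta_p=\Delta_{-p}>0$, as is found at weak coupling~\cite{Son}.

Put $L(Y)=\lambda^{1/4}Y\lambda^{1/4}$ and $\tilde{\cal V}=L{\cal V}L$. The map $\tilde{\cal V}$ is self-adjoint and
preserves the order of Hermitian matrices. By (\ref{eliashberg}) it leaves $Y_0=\lambda^{1/2}\Delta>0$ fixed.
Any Hermitian eigenvector lies between $-sY_0$ and $sY_0$ for some $s$, and stays there under iteration.
Hence no eigenvalue exceeds one. This is the Perron-Frobenius argument for positive maps~\cite{EHK}.

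The attractive channels are the eigenvectors of $\tilde{\cal V}$ with positive eigenvalue. We let $L(Y_A)$ range over their span,
dropping any repulsive channels together with the color sextet. Then
\begin{equation}
\sum_A{\rm tr}\,Y_A^\dagger{\cal V}^{-1}(Y_A)\ge\sum_A{\rm tr}\,L(Y_A)^\dagger L(Y_A)
=2\sum_{p,q}\sqrt{\lambda_p\lambda_q}\;w_{pq}.
\end{equation}
With (\ref{weighted}) and (\ref{legendre}) this gives
\begin{equation}
\Gamma[Y]\ge\sum_p\left[2\lambda_p\Delta_p^2-\frac12f(|K_p|^2,\Delta_p^2)\right]=\Gamma_{\rm CFL}.
\end{equation}
A positive solution of the CFL gap equation is therefore an absolute minimum over all attractive antitriplet
channels, whatever their partial wave, flavor structure, frequency dependence or total momentum.

\section{Pairing under stress}

When the flavors have different masses $m_i$ and chemical potentials $\mu_i$, CFL competes with crystalline
and kaon-condensed phases, among others~\cite{ABR,BS}. The inequality bounds all of them at once, because $K$ is still the identity on color.

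In the theory (\ref{action}) we now have $\xi=\pm(\vec p^{\,2}+m_i^2)^{1/2}-\mu_i$. Define
$\Delta_i^2=\frac14\sum_\chi[{\rm tr}\,\rho_\chi-(\rho_\chi)_{ii}]$ in the mass basis.
The two helicity states of given momentum and energy together contain each chirality with weight one.
The helicity average of $s_p$ is therefore at most $\Delta_i^2$. Equation (\ref{diag}) with $x_p=\Delta_i^2$ gives
$\Omega[\phi]\ge\frac13\sum_iU(\Delta_i;m_i,\mu_i)$, where $U$ is (\ref{U}) evaluated with the dispersion relation of flavor $i$
and summed over one helicity. The mean-field pressure $P=-\inf\Omega$ thus satisfies
\begin{equation}
P(m_u,m_d,m_s;\mu_u,\mu_d,\mu_s)\le\frac13\sum_{i=u,d,s}P_{\rm CFL}(m_i,\mu_i),
\end{equation}
where $P_{\rm CFL}=-\min U$ is the CFL pressure of three degenerate flavors.
For degenerate flavors the parity-even CFL field reaches the bound. It is therefore an absolute minimum at any
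common quark mass.

\section{Vector symmetry without positivity}

We now take massless, degenerate flavors again and ask whether flavor symmetry can break.
Add a static source $J\,\psi^\dagger O\psi$ to the Hamiltonian, so that $K\to K+JO$.
Here $O$ is any Hermitian one-quark operator with $\|O\|\le1$ that is the identity on color and has zero trace over flavor.
It may have any Dirac structure and any spatial modulation. Isospin densities, flavor currents and
flavor-adjoint chiral density waves are examples.

We use (\ref{weighted}) with $z_p=\omega^2+\xi^2$ and $x_p=\Delta_0^2$. The diagonal elements of $\tilde K^\dagger\tilde K$ are
\begin{equation}
(\tilde K^\dagger\tilde K)_{pp}=\lambda_pz_p+2J\lambda_p\xi_pO_{pp}+J^2\sum_q\sqrt{\lambda_p\lambda_q}\;|O_{qp}|^2 .
\end{equation}
Since $c$ is concave, ${\rm tr}\,c(\tilde K^\dagger\tilde K)$ is at most the sum of $c$ over these elements, and each term lies below the
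tangent to $c$ at $\lambda_pz_p$. The part linear in $J$ cancels in the sum over flavors.
For the quadratic part we use $c'\le11/3$, $2\sqrt{\lambda_p\lambda_q}\le\lambda_p+\lambda_q$ and (\ref{gapeq}):
\begin{equation}
{\rm tr}\,c(\tilde K^\dagger\tilde K)-\sum_pc(\lambda_pz_p)\le\frac{11}3J^2\sum_p\lambda_p\le\frac{11V}{GT}\,J^2 .
\end{equation}
The last term of (\ref{weighted}) is at most $4\sum_p\lambda_ps_p\le(2V/GT)\sum_\chi{\rm tr}\,\rho_\chi$, which is canceled by
the first term of $\Omega$. With (\ref{legendre}) we obtain, for every $\phi$ and every $J$,
\begin{equation}
\Omega_J[\phi]\ge U(\Delta_0)-\frac{11}{2G}\,J^2 .
\label{gaussian}
\end{equation}
Spontaneous breaking would produce a term proportional to $-|J|$. At the saddle point, therefore, none of these
bilinears condenses at any density or temperature, and their susceptibilities are at most $11/G$.
The bound has the same form as the susceptibility bounds of Kubo and Kishi for the attractive Hubbard model~\cite{KK},
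which rest on positivity.

Because (\ref{global}) and (\ref{gaussian}) hold for every field, they also control the fluctuations around the saddle point.
In the spirit of HDET, we cut off the total momentum and frequency of a quark pair at a scale $\Lambda$.
This is done by the Hamiltonian
\begin{equation}
H=\int{\rm d}^3x\left[\psi^\dagger(\vec\alpha\cdot\vec p-\mu)\psi
+\frac12\left(\psi^\dagger\Phi\,\psi^{*}+{\rm h.c.}\right)\right]+\Lambda\sum b^\dagger b,\qquad
\phi(\vec x)=\sqrt{\frac{G\Lambda}V}\sum_{|\vec Q|\le\Lambda}b_{\vec Q}\,e^{i\vec Q\cdot\vec x},
\label{H}
\end{equation}
with one boson $b_{\vec Q}$ for each of the 18 components of $\phi_{L,R}$. Integrating out the bosons gives the
four-Fermi coupling $G/(1+i\nu/\Lambda)$ for pairs of frequency $\nu$ and momentum $|\vec Q|\le\Lambda$.
The path integral of this theory is complex. We treat it at $T=0$ without approximation.

We expand the bosons in coherent states $|\beta\rangle$, as in~\cite{HL,LSY}. For each mode
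$b=\int{\rm d}\beta\,\beta\,|\beta\rangle\langle\beta|$ and
$b^\dagger b=\int{\rm d}\beta\,(|\beta|^2-1)\,|\beta\rangle\langle\beta|$, where ${\rm d}\beta={\rm d}^2\beta/\pi$. Hence
\begin{equation}
H=\int{\rm d}\beta\;|\beta\rangle\langle\beta|\otimes H[\phi]-\Lambda N_b .
\end{equation}
Here $H[\phi]$ is (\ref{H}) with $b$ replaced by the numbers $\beta$, and its lowest eigenvalue is $V\Omega[\phi]$ at $T=0$.
The number $N_b$ of boson modes satisfies $N_b/V\to3\Lambda^3/\pi^2$, and we take $V\to\infty$ in what follows.
Any state $\varrho$ of the full system defines a probability distribution ${\rm Tr}\,\langle\beta|\varrho|\beta\rangle$ for $\phi$.
Denoting its average by a bar, we have
\begin{equation}
\frac{\langle H\rangle}V\ge\overline{\Omega[\phi]}-\frac{3\Lambda^4}{\pi^2}.
\label{husimi}
\end{equation}
The product of the coherent CFL state and the corresponding quark ground state has energy density $U(\Delta_0)$.
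By (\ref{global}), the exact ground-state energy density $e_0$ obeys
\begin{equation}
U(\Delta_0)-\frac{3\Lambda^4}{\pi^2}\le e_0\le U(\Delta_0).
\label{energy}
\end{equation}
The error should be compared with the condensation energy, which is $3\mu^2\Delta_0^2/\pi^2$ at weak coupling.

Now consider any state whose energy density is at most $U(\Delta_0)$. This includes every ground state selected by an
infinitesimal symmetry-breaking source. Let $\sigma_O$ be the expectation value of $\psi^\dagger O\psi$ per unit volume.
Applying (\ref{husimi}) with the source included, and then (\ref{gaussian}), gives
$J\sigma_O\ge-11J^2/(2G)-3\Lambda^4/\pi^2$ for all real $J$. Therefore
\begin{equation}
|\sigma_O|\le\frac{\Lambda^2}\pi\sqrt{\frac{66}G}.
\label{bilinear}
\end{equation}

Flavor symmetry could also break through the diquark bilinear $\phi^\dagger\phi$, as it does when only two flavors pair.
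To bound it we need the growth of $U$ away from its minimum. At $T=0$ the gap $\Delta_0$ is positive, and
$U={\rm const}+6\Delta^2/G-V^{-1}\sum_\xi(8E_1+E_2)$ with $E_j=(\xi^2+j^2\Delta^2)^{1/2}$.
Let $E_{j0}$ be the value of $E_j$ at $\Delta_0$, and $(n_1,n_2)=(8,1)$. Eliminating $G$ by the gap equation gives
\begin{equation}
U(\Delta)-U(\Delta_0)=\int_{-W}^W{\rm d}\xi\,\frac{(\mu+\xi)^2}{2\pi^2}\sum_{j=1,2}n_j\frac{(E_j-E_{j0})^2}{2E_{j0}} .
\end{equation}
Both $E_j$ and $\Delta/E_j$ are nondecreasing in $\Delta$, so $(\Delta+\Delta_0)/(E_j+E_{j0})\ge\Delta_0/(2E_{j0})$.
It follows that $|E_j-E_{j0}|\ge j^2|\Delta-\Delta_0|\,\Delta_0/(2E_{j0})$. The even part of $(\mu+\xi)^2$ is at least $\mu^2$,
and the remaining integral is elementary:
\begin{equation}
U(\Delta)-U(\Delta_0)\ge\frac{3\eta\mu^2}{2\pi^2}(\Delta-\Delta_0)^2,\qquad\eta=\frac W{\sqrt{W^2+4\Delta_0^2}} .
\end{equation}
Combining this with (\ref{global}) and (\ref{husimi}), we find
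\begin{equation}
\frac16\sum_{\chi,i}\overline{(\Delta_{\chi i}-\Delta_0)^2}\le\varepsilon^2\Delta_0^2,\qquad
\varepsilon=\sqrt{\frac2\eta}\;\frac{\Lambda^2}{\mu\Delta_0}.
\end{equation}
Let $t$ be a traceless Hermitian flavor matrix with $\|t\|\le1$. By (\ref{deltas}),
$|{\rm tr}\,t\rho_\chi|\le2\sum_i|\Delta_{\chi i}^2-\Delta_0^2|$. The average of ${\rm tr}\,t\rho_\chi$ equals its quantum expectation
value, because the operator-ordering term is proportional to ${\rm tr}\,t$. The Schwarz inequality then gives
\begin{equation}
\frac1{6\Delta_0^2}\sum_\chi\left|\left\langle{\rm tr}\,t\rho_\chi\right\rangle\right|\le4\varepsilon+2\varepsilon^2 .
\label{adjoint}
\end{equation}
The normalization $6\Delta_0^2$ is the CFL value of the singlet $\sum_\chi{\rm tr}\,\rho_\chi$.
For two-flavor pairing the ratio of adjoint to singlet would be of order one.

Equations (\ref{energy}), (\ref{bilinear}) and (\ref{adjoint}) hold at each finite $\mu$, with the volume taken to infinity first.
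If $\mu$ then grows at fixed $\Lambda$, $W$ and $\Delta_0$, so that $1/G\sim\mu^2$, the ratio (\ref{adjoint}) vanishes at least as fast as $1/\mu$.
The same is true of the ratio of $\sigma_O$ to the pair condensate, which is of order $\Delta_0/G$.
For these order parameters we thus obtain the conclusion of Refs.~\cite{HH,Hong} in the physical order of limits, with an
explicit rate. The bounds are useful whenever $\Lambda^2\ll\mu\Delta_0$. This allows $\Lambda\gg\Delta_0$,
that is, fluctuations much shorter than the size of a Cooper pair, which no derivative expansion could control.

It is worth noting why we have not tried to correct the positivity argument order by order in $1/\mu$.
That argument also uses a CFL regulator $d$ to keep the spectrum of the Nambu-Gorkov operator away from zero in every gauge field.
The regulator does not commute with color, however. In the constant field $A_z=a\,{\rm diag}(1,1,-2)$, a red down quark
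and a green up quark with Fermi velocities $\pm\vec v_F$ have the determinant
$\xi^2+d^2-(i\omega+av_{Fz})^2$. It has zeros at $\omega=0$ once $|av_{Fz}|\ge d$.
Our derivation needs no such spectral bound.

Finally we state the limits of our results. The inequality (\ref{main}) is exact, but it requires a gap in the antitriplet
channel and a kinetic operator that is the identity on color. It does not cover background gluon fields or sextet gaps,
and we have included gluon exchange only in the ladder approximation. The bounds beyond mean field refer to the
Hamiltonian (\ref{H}), in which color is a global symmetry. At finite $\mu$ they show that the breaking of
vector symmetry by quark and diquark bilinears is small. They do not show that it is exactly zero.

\end{document}
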